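# Classification of quantizable super-spherical pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find, up to conjugation, all spherical subalgebras of general linear and ortho-symplectic Lie superalgebras that admit a flat quantization as coideal subalgebras of the standard quantum supergroup. The Borel subalgebra is arbitrary, and nothing is assumed about the generators. The only obstruction is quasiclassical. The list consists of parabolically induced Satake pairs, whose mixture parameters obey five explicit rules, and of singular families arising from $\mathfrak{gl}(1|1)$ and $\mathfrak{gl}(2|2)$.

## 1. Introduction

The theory of quantum symmetric pairs [Le1, Ko, RV] replaces the fixed subalgebra of an involution with a coideal subalgebra of a quantum group. A $\mathbb Z_2$-graded version was proposed by Algethami, Mudrov and Stukopin [AMS1]. They call a subalgebra $\mathfrak k$ of a general linear or ortho-symplectic $\mathfrak g$ spherical if $\mathfrak k+\mathfrak b=\mathfrak g$. For one special Borel subalgebra $\mathfrak b$, they attach a spherical subalgebra to a decorated Dynkin diagram with mixture parameters. Their Theorem 5.3 shows that $q$-analogs of its generators generate a coideal subalgebra.

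The classical part of this construction was extended to all Borel subalgebras in [AMS2] and to affine algebras in [MS]. On the quantum side, Shen and Wang [SW] proved a basis theorem for a class of diagrams without isotropic black nodes, and Serre presentations were obtained in [CS, CRZ].

All these works start from a diagram, and they leave open which other spherical subalgebras can be quantized. We know of no answer even for Lie algebras. Letzter's uniqueness theorem [Le2] presupposes an involution, and the classification in [HK] concerns subalgebras of the Borel part.

### 1.1 Current work

By a quantization of $\mathfrak k$ we mean a flat deformation of $U(\mathfrak k)$ to a coideal subalgebra of $U_\hbar(\mathfrak g)$. It can exist only if $\mathfrak k$ is coisotropic. Our main result, Theorem 3.3, says that **every spherical coisotropic subalgebra is conjugate to a member of an explicit list, and every member of the list is quantizable.** It strengthens the theorem of [AMS1] in three ways.

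- The Borel subalgebra is arbitrary.
- The quantization is flat, under conditions on the mixture parameters that are necessary and sufficient.
- The converse holds, so the form of the generators is derived rather than assumed.

The list is assembled from blocks. The generators in [AMS1, AMS2] correspond to a single Satake block that fills the Dynkin diagram and has all $c_\alpha\ne0$. In general the block may be smaller, its parameters may vanish, and singular blocks may occur.

The conjugation only moves the base point of the Poisson homogeneous space (Proposition 3.5). We do not decide whether the other coisotropic conjugates are quantizable as subalgebras. Our deformation parameter is formal, and exceptional superalgebras are not treated.

We construct the quotient module coalgebra first and recover the coideal subalgebra as a stabilizer, following Takeuchi's correspondence [Ta]. The analysis of obstructions is a module version of the projection technique of [Le2, Ko, KY]. Rule (R1) below extends a condition of Letzter. Rule (R2) and the first half of (R3) refine selection rules of [RV, AMS1]. The quantum form of (R5) goes back to [BB]; see also [Sc].

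## 2. Preliminaries

This section fixes notation and recalls the defining relations of $\mathfrak g$ and of its quantum supergroup.

### 2.1 Basic Lie superalgebras

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be general linear or ortho-symplectic, with any triangular decomposition. Put $\mathfrak b^\pm=\mathfrak h\oplus\mathfrak n^\pm$. Subalgebras, commutators and tensor products are $\mathbb Z_2$-graded. We identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form, with $(\varepsilon_i,\varepsilon_j)=\pm\delta_{ij}$ on basic weights.

The simple roots, or nodes, form a linearly independent set $\Pi$. Isotropic nodes are called grey and drawn $\otimes$; even nodes are drawn $\circ$. Roots are positive unless stated otherwise. The root vectors $e_\beta,f_\beta$ have weights $\pm\beta$, and $[e_\alpha,f_\alpha]=\alpha$ for $\alpha\in\Pi$.

For $X\subset\Pi$, let $\mathfrak l_X=\mathfrak n_X^-\oplus\mathfrak h\oplus\mathfrak n_X^+$ be the Levi subalgebra and $\mathfrak u_X^\pm\subset\mathfrak n^\pm$ the nilradicals. When $X$ is fixed, its nodes are called black and the other nodes white. For white $\alpha$, the $e_\beta$ with $\beta\in\alpha+\mathbb ZX$ span an $\mathfrak l_X$-module $V^+_\alpha$ generated by $e_\alpha$. Its dual $V_\alpha^-$ is generated by $f_\alpha$, so both are irreducible. The highest weight of $V_\alpha^+$ is the *top root* over $\alpha$. The modules $V^+_\alpha$ generate $\mathfrak u_X^+$.

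The form on the span of a connected subdiagram is non-degenerate, except in type $\mathfrak{gl}(n|n)$. There the radical is spanned by the supertrace $\zeta$. For $\mathfrak{gl}(2|2)$, with nodes $\alpha_1,\alpha_2,\alpha_3$, there are three diagrams:

| Type | Diagram | $\zeta$ |
|---|---|---|
| I | $\circ-\otimes-\circ$ | $\alpha_1+2\alpha_2+\alpha_3$ |
| II | $\otimes-\otimes-\otimes$ | $\alpha_1+\alpha_3$ |
| III | $\otimes-\circ-\otimes$ | $\alpha_1-\alpha_3$ |

For them we write $f_{ij}=[f_i,f_j]$, $f_{123}=[f_1,f_{23}]$ and $\alpha_{123}=\alpha_1+\alpha_2+\alpha_3$. Since $\zeta$ involves $2n$ basic weights, we have the following.

**Lemma 2.1.** *Let $J\subset\Pi$. Suppose that two distinct roots of $\mathfrak l_J$, of any sign, differ by an element of the radical of $\mathbb CJ$. Then either both are isolated grey nodes of $J$ up to sign, or both are odd roots of one component of type $\mathfrak{gl}(2|2)$ and differ by $\pm\zeta$.*

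By Zhang's theorem [Zh, Section 3], $\mathfrak n^+$ is defined by the following relations on the simple root vectors.

- **(D1)** $[e_\alpha,e_\beta]$, where $(\alpha,\beta)=0$. The case of grey $\alpha=\beta$ is included.
- **(D2)** $(\mathrm{ad}\,e_\alpha)^ne_\beta$, where $\alpha$ is not grey and $n=1-2(\alpha,\beta)/(\alpha,\alpha)\in\{2,3\}$. If $\alpha$ is odd, then $n=3$.
- **(D3)** $[[e_\beta,e_\alpha],[e_\alpha,e_\gamma]]$, where $\alpha$ is grey and $\beta,\gamma$ are orthogonal neighbours of $\alpha$ with $(\alpha,\beta)=-(\alpha,\gamma)$.
- **(D4)** $[e_\alpha,[e_\beta,e_\gamma]]-[e_\beta,[e_\alpha,e_\gamma]]$, where $\alpha,\beta=\varepsilon_{r-1}\mp\varepsilon_r$ are grey tail nodes and $\gamma=\varepsilon_{r-2}-\varepsilon_{r-1}$.
- **(D5)** If $\alpha_r=2\varepsilon_r$ and $\alpha_{r-1}$ is grey, a relation of weight $2\alpha_{r-2}+3\alpha_{r-1}+\alpha_r$ for grey $\alpha_{r-2}$, or of weight $\alpha_{r-3}+2\alpha_{r-2}+3\alpha_{r-1}+\alpha_r$ for even $\alpha_{r-2}$.

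### 2.2 The quantum supergroup

Put $q=e^\hbar$, and for $\mu\in\mathfrak h$ put
$$K_\mu=e^{\hbar\mu},\qquad [\mu]_q=\frac{K_\mu-K_\mu^{-1}}{q-q^{-1}},\qquad \hat\mu=\frac{K_\mu-1}{\hbar}.$$
All $\mathbb C[[\hbar]]$-modules are complete, and freeness and generation are topological.

The Hopf superalgebra $U=U_\hbar(\mathfrak g)$ is generated by $\mathfrak h$ and $e_\alpha,f_\alpha$, $\alpha\in\Pi$. These satisfy the usual weight relations, $[e_\alpha,f_\beta]=\delta_{\alpha\beta}[\alpha]_q$, and the quantum Serre relations. The elements of $\mathfrak h$ are primitive, and
$$\Delta(e_\alpha)=K_\alpha\otimes e_\alpha+e_\alpha\otimes1,\qquad \Delta(f_\alpha)=f_\alpha\otimes K_\alpha^{-1}+1\otimes f_\alpha .$$
By [Ya], $U$ is free, $U/\hbar U=U(\mathfrak g)$, and $U=U^-\otimes U(\mathfrak h)\otimes U^+$. We write $U^{\le0}=U^-U(\mathfrak h)$.

It follows that $U^+$ is defined by homogeneous lifts $p$ of (D1)–(D5). In case (D1) the lift is the commutator itself. Let $\tilde U$ be the Hopf superalgebra obtained by omitting these relations. For $p$ of weight $\lambda$, the triangular decomposition gives
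$$\Delta(p)\equiv K_\lambda\otimes p+p\otimes1,\qquad [p,f_\alpha]\equiv0 \tag{2.1}$$
in $\tilde U$, modulo the relations of weights smaller than $\lambda$.

The cobracket of $\mathfrak g$ vanishes on $\mathfrak h$, and $\delta(e_\alpha)=\alpha\wedge e_\alpha$, $\delta(f_\alpha)=\alpha\wedge f_\alpha$. It is the coboundary of an $\mathfrak h$-invariant element $\mathbf r\in\Lambda^2\mathfrak g$. The Lie superalgebra dual to $\mathfrak b^-$ is $\mathfrak b^+$, with $e_\beta$ dual to a multiple of $f_\beta$.

### 2.3 Coideal subalgebras

A *quantization* of a subalgebra $\mathfrak k\subset\mathfrak g$ is a closed subalgebra $B\subset U$ such that
$$\Delta(B)\subset U\otimes B,\qquad B\cap\hbar U=\hbar B,\qquad B/\hbar B=U(\mathfrak k).$$
If $b\in B$ lifts $x\in\mathfrak k$, then $\Delta(b)-b\otimes1-1\otimes b\in\hbar U\otimes B$. Hence a quantizable $\mathfrak k$ is *coisotropic*: $\delta(\mathfrak k)\subset\mathfrak k\wedge\mathfrak g$.

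**Lemma 2.2.** *Let $\mathcal C$ be a $U$-module coalgebra, free over $\mathbb C[[\hbar]]$, with a group-like element $v$. Suppose that $u\mapsto uv$ induces an isomorphism $U(\mathfrak g)/U(\mathfrak g)\mathfrak k\simeq\mathcal C/\hbar\mathcal C$. Then*
$$B=\{b\in U:\ \Delta(b)(1\otimes v)=b\otimes v\}$$
*is a quantization of $\mathfrak k$.*

*Proof.* The set $B$ is a subalgebra with $B\cap\hbar U=\hbar B$. It is the zeroth cohomology of the cobar complex $U\to U\otimes\mathcal C\to\cdots$ of the $\mathcal C$-comodule $U$. By the PBW theorem, this comodule is cofree modulo $\hbar$, with coinvariants $U(\mathfrak k)$. So the reduced complex is exact in positive degrees. Hence the complex itself splits over $\mathbb C[[\hbar]]$, and $B/\hbar B=U(\mathfrak k)$. Coassociativity now gives $\Delta(B)\subset U\otimes B$. ∎

## 3. Classical super-spherical pairs

In this section we describe the list, state the main theorem, and bring an arbitrary spherical coisotropic subalgebra to a normal form.

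### 3.1 Spherical data and selection rules

**Definition 3.1.** A subalgebra $\mathfrak k$ is *spherical* if $\mathfrak k+\mathfrak b^-=\mathfrak g$. It is *straight* if $\mathfrak k\cap\mathfrak b^-=(\mathfrak k\cap\mathfrak h)\oplus(\mathfrak k\cap\mathfrak n^-)$.

Fix a subspace $\mathfrak t\subset\mathfrak h$ and put $N=\mathfrak t\cap\mathfrak t^\perp$. Call $a,b\in\mathfrak h$ *matched*, written $a\sim b$, if
$$a-b\in\mathfrak t,\qquad a+b\in\mathfrak t^\perp .$$
This relation is linear and symmetric. Matched vectors are orthogonal to $N$, and $b$ is determined by $a$ modulo $N$. We have $a\sim-a$ exactly when $a\in\mathfrak t$. Moreover,
$$a\sim b,\quad a'\sim b'\quad\Longrightarrow\quad (a,a')=(b,b'). \tag{3.1}$$

A *block* consists of a set $A\subset\Pi$, a subalgebra $\mathfrak k_A^-\subset\mathfrak n^-_A$, and elements $x_\alpha=e_\alpha+y_\alpha$, $\alpha\in A$, of one of the following kinds. Unspecified $y_\alpha$ are zero, and all parameters are complex numbers.

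**Satake block.** The set $A$ has no isolated grey nodes. We are given $X\subset A$ and an involutive isometry $\theta$ of $\mathbb CA$ such that:

- $\theta$ fixes each node of $X$;
- for white $\alpha$, the vector $\tilde\alpha=-\theta\alpha$ is a top root of the same parity as $\alpha$;
- $\alpha\sim-\theta\alpha$ for all $\alpha\in A$.

Let $\tau\alpha$ be the white node under $\tilde\alpha$, so that $\tau^2=1$. Call $\alpha$ *split* if it is even and $\tilde\alpha=\alpha$. Put $\mathfrak k_A^-=\mathfrak n_X^-$, and for white $\alpha$ put
$$x_\alpha=e_\alpha+c_\alpha f_{\tilde\alpha}+s_\alpha\alpha,\qquad s_\alpha=0\ \text{ unless $\alpha$ is split}.$$
The parameters obey the following selection rules, in which all nodes lie in $A$ and $\alpha$ is white.

- **(R1)** If $\tilde\alpha=\tau\alpha$ and $(\alpha,\tau\alpha)=0$, then $c_{\tau\alpha}=(-1)^{|\alpha|}c_\alpha$.
- **(R2)** If $\alpha$ is even, $\tilde\alpha=\alpha+\gamma$ with $\gamma\in X$, and $2(\alpha,\gamma)=-(\alpha,\alpha)$, then $c_\alpha=0$.
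- **(R3)** In the configuration (D3), put $\lambda=2\alpha+\beta+\gamma$. If $\tilde\alpha=\alpha+\beta+\gamma$, then $c_\alpha\lambda\in\mathfrak t$. If $\tilde\alpha=\alpha+\beta$ and $\gamma$ is split, then $c_\alpha s_\gamma\lambda\in\mathfrak t$.
- **(R4)** In the configuration (D4) with $\tau\alpha=\beta$, we have $c_\alpha=c_\beta$ if $\tilde\alpha=\beta+\gamma$ or if $s_\gamma\neq0$. In the first case we normalize $f_{\tilde\alpha}=[f_\gamma,f_\beta]$ and $f_{\tilde\beta}=[f_\gamma,f_\alpha]$.
- **(R5)** If $\alpha,\beta$ are split and $2(\alpha,\beta)=-(\alpha,\alpha)$, then $s_\beta\big((\alpha,\alpha)s_\alpha^2+2c_\alpha\big)=0$.

**Singular blocks.**

- **(Cl)** The nodes of $A$ are grey and pairwise orthogonal. The algebra $\mathfrak k_A^-$ is a $\mathfrak t$-stable subspace of $\mathrm{span}\{f_\gamma:\gamma\in A\cap\mathfrak t\}$. We have $y_\alpha=\sum_{\beta\in A}c_{\alpha\beta}f_\beta$, where $c_{\alpha\beta}=0$ unless $\alpha\sim\beta$, and $(c_{\alpha\beta}+c_{\beta\alpha})\alpha\in\mathfrak t$.
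- **(M1)** $A$ is of type III, $\alpha_2\in\mathfrak t$, and $\alpha_i\sim\alpha_2+\alpha_j$ for $i,j\in\{1,3\}$. Here $\mathfrak k_A^-=\mathbb Cf_2$, and $y_1,y_3$ are arbitrary combinations of $f_{21}$ and $f_{23}$.
- **(M2)** $A$ has two components $\{\alpha_0\}\cup W$ and $\{\beta_0\}\cup W'$. Each is of type $\circ-\otimes$ in $\mathfrak{gl}(2|1)$ or of type III, and $\alpha_0,\beta_0$ are the even nodes. We require $\alpha_0\sim\beta_0$, and $\alpha\sim\beta$ for all $\alpha\in W$, $\beta\in W'$. Here $\mathfrak k_A^-=0$ and
$$y_{\alpha_0}=cf_{\beta_0},\quad y_{\beta_0}=cf_{\alpha_0},\quad y_\alpha=\sum_{\beta\in W'} c_{\alpha\beta}f_\beta,\quad y_\beta=-\sum_{\alpha\in W} c_{\alpha\beta}f_\alpha .$$

In the last three blocks, $A\subset\mathfrak t$ is a $\mathfrak{gl}(2|2)$ diagram numbered from either end, and $\zeta\in\mathfrak t^\perp$.

- **(P1)** Type I, with $\mathfrak k_A^-=\langle f_1,f_2\rangle$ and $y_2=cf_{123}$.
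- **(P2)** Type II, with $\mathfrak k_A^-=\langle f_1,\ f_2+cf_{123}\rangle$ and $y_1=c(\alpha_1,\alpha_2)f_3$.
- **(P3)** Type III, with $\mathfrak k_A^-=\langle f_2,\ f_1+cf_3\rangle$.

**Definition 3.2.** A *spherical datum* is a subspace $\mathfrak t\subset\mathfrak h$ with a family of disjoint, mutually orthogonal blocks. Let $J$ be their union, put $\mathfrak k^-=\bigoplus_A\mathfrak k_A^-$, and put $x_\alpha=e_\alpha$ for $\alpha\notin J$. The subalgebra of the datum is generated by $\mathfrak t$, $\mathfrak k^-$ and all $x_\alpha$, $\alpha\in\Pi$.

**Theorem 3.3.**

1. *The subalgebra $\mathfrak k$ of any spherical datum is spherical and quantizable, and $\mathfrak k\cap\mathfrak b^-=\mathfrak t\oplus\mathfrak k^-$.*
2. *Every straight spherical coisotropic subalgebra is the subalgebra of a spherical datum.*
3. *Every spherical coisotropic subalgebra is conjugate under $\exp\mathfrak n^-_{\bar0}$ to a straight coisotropic one.*

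*Thus, for a straight spherical subalgebra, being quantizable, being coisotropic, and coming from a datum are equivalent. A conjugacy class of spherical subalgebras under $\exp\mathfrak n^-_{\bar0}$ contains a quantizable member if and only if it contains the subalgebra of a datum.*

### 3.2 Straightening

Let $\mathfrak k$ be spherical, and let $\mathfrak t$ be the projection of $\mathfrak k\cap\mathfrak b^-$ to $\mathfrak h$. Let $X$ be the set of nodes $\gamma$ such that $f_\gamma$ occurs in an element of $\mathfrak k\cap\mathfrak n^-$. Grade $\mathfrak g$ by height.

**Lemma 3.4.** *We have $X\subset\mathfrak t$, and the highest components of elements of $\mathfrak k\cap\mathfrak n^-$ lie in $\mathfrak n_X^-$.*

*Proof.* The highest components of elements of $\mathfrak k$ span a graded subalgebra $\mathrm{gr}(\mathfrak k\cap\mathfrak n^-)\oplus\mathfrak t\oplus\mathfrak n^+$. Commuting its part of degree $-1$ with $e_\gamma$ gives $X\subset\mathfrak t$.

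If a root $\beta\notin\mathbb ZX$ is not simple, then $e_\beta$ is proportional to some $[e_\alpha,e_{\beta-\alpha}]$ with $\alpha\in\Pi$ and $\beta-\alpha\notin\mathbb ZX$. If $y$ involves $f_\beta$, then $[e_\alpha,y]$ involves $f_{\beta-\alpha}$. Induction on height finishes the proof. ∎

**Proposition 3.5.** *Let $\mathfrak k$ be spherical and coisotropic. There is $u\in\exp\mathfrak n^-_{\bar0}$ such that $\mathfrak k'=\mathrm{Ad}(u^{-1})\mathfrak k$ is straight, spherical and coisotropic, and $\mathrm{Ad}(u^{-1})\mathbf r-\mathbf r\in\mathfrak k'\wedge\mathfrak g$.*

The last condition means that $\mathfrak k$ and $\mathfrak k'$ stabilize two points of the same Poisson homogeneous space.

*Proof.* The intersection $\mathfrak k\cap\mathfrak b^-$ is a coideal in $\mathfrak b^-$, so its annihilator $\mathfrak a\subset\mathfrak b^+$ is a subalgebra. By Lemma 3.4, the span of the lowest components of elements of $\mathfrak a$ contains $\mathfrak t^\perp\oplus\mathfrak u_X^+$.

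Put $Y=\Pi\cap\mathfrak t$. Choose $b\in\mathfrak t^\perp$ with $(b,\beta)\ne0$ for all roots $\beta\notin\mathfrak t$, and an even $b'\in\mathfrak a$ with lowest component $b$. Let $E\subset\mathfrak b^+$ be the sum of the generalized eigenspaces of $\mathrm{ad}\,b'$ with non-zero eigenvalues.

The lowest components of both $E$ and $E\cap\mathfrak a$ span the space with basis $e_\beta$, $\beta\notin\mathfrak t$. Hence $E\subset\mathfrak a$. Also $E\subset\mathfrak u_Y^+$, since $\mathrm{ad}\,b'$ is nilpotent on $\mathfrak b^+/\mathfrak u_Y^+$. The $e_\beta$ with $\beta\notin\mathfrak t$ generate $\mathfrak u_Y^+$, so $E$ does too. Therefore $\mathfrak u_Y^+\subset\mathfrak a$, that is, $\mathfrak k\cap\mathfrak b^-\subset\mathfrak l_Y$.

Let $h_0\in\mathbb CY\subset\mathfrak t$ be the sum of the positive even coroots of $\mathfrak l_Y$. It has negative eigenvalues on $(\mathfrak n_Y^-)_{\bar0}$. The algebra $\mathfrak k$ contains an element of $h_0+(\mathfrak n_Y^-)_{\bar0}$, and this element equals $\mathrm{Ad}(u)h_0$ for some $u\in\exp(\mathfrak n_Y^-)_{\bar0}$. Then $\mathfrak k'$ is spherical and contains $h_0$. For each $h\in\mathfrak t$ it contains an element of $h+(\mathfrak n_Y^-)_{\bar0}$. Being $h_0$-stable, it contains $h$, so it is straight.

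Coisotropy of $\mathfrak k$ says that the image of $\mathrm{Ad}(u^{-1})\mathbf r$ in $\Lambda^2(\mathfrak g/\mathfrak k')$ is $\mathfrak k'$-invariant. In particular, it has $h_0$-weight zero. So does the image of $\mathbf r$, while the difference has only negative $h_0$-weights. The two images therefore coincide, and $\mathfrak k'$ is coisotropic. ∎

### 3.3 Normal form

**Lemma 3.6.** *Let $\mathfrak d=\mathfrak t\oplus\mathfrak k^-$, with $\mathfrak k^-\subset\mathfrak n^-$, be a subalgebra and a coideal of $\mathfrak b^-$. Let $\mathfrak t^\perp\oplus\mathfrak a^+$ be its annihilator. Then $\mathfrak k^-$ is graded by the root lattice modulo $N$.*

*Suppose that $z\in\mathfrak b^-/\mathfrak d$ has $\mathfrak t$-weight $\lambda$ and satisfies $\delta(z)=\lambda\wedge z$. Then $z$ vanishes on $[\mathfrak a^+,\mathfrak a^+]$, and*
$$z=z_0+\sum_{\beta\sim\lambda}c_\beta f_\beta,\qquad z_0\in\mathfrak h/\mathfrak t .$$
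*Here $z_0=0$ unless $\lambda\in\mathfrak t^\perp$, and $z_0\in\mathbb C\lambda$ if $\lambda\notin\mathfrak t$.*

*Proof.* Both $\mathfrak t$ and $\mathfrak t^\perp$ preserve $\mathfrak a^+$ and $\mathfrak k^-$, and $(\mathfrak t+\mathfrak t^\perp)^\perp=N$. This gives the grading.

Pair the equation for $\delta(z)$ with $\mathfrak a^+\otimes\mathfrak a^+$, $\mathfrak t^\perp\otimes\mathfrak a^+$ and $\mathfrak t^\perp\otimes\mathfrak t^\perp$. This gives, in turn, the vanishing on commutators, $\beta-\lambda\in\mathfrak t$, and $\lambda\wedge z_0=0$. The $\mathfrak t$-weight of $z$ gives the rest. ∎

**Proposition 3.7.** *A straight spherical coisotropic subalgebra $\mathfrak k$ comes from a datum that meets all the requirements of Section 3.1, except perhaps (R1)–(R5).*

*Proof.* Put $\mathfrak k^-=\mathfrak k\cap\mathfrak n^-$ and choose $x_\alpha=e_\alpha+y_\alpha\in\mathfrak k$ with $y_\alpha\in\mathfrak b^-$. We take $y_\alpha=0$ whenever $e_\alpha\in\mathfrak k$. These elements and $\mathfrak k\cap\mathfrak b^-$ generate $\mathfrak k$, because the highest components of their commutators span $\mathfrak n^+$.

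In $\mathfrak g/\mathfrak k=\mathfrak b^-/(\mathfrak k\cap\mathfrak b^-)$ the class of $y_\alpha$ is that of $-e_\alpha$. By Lemma 3.6 we may write
$$y_\alpha=s_\alpha\alpha+\sum_{\beta\sim\alpha}c_{\alpha\beta}f_\beta,$$
where the roots $\beta$ have the parity of $\alpha$, and $s_\alpha\neq0$ only if $\alpha$ is even and $\alpha\sim\alpha$. Congruences below are modulo $N$.

*Step 1: the support.* Let $J$ consist of the nodes $\alpha$ with $y_\alpha\ne0$ and the nodes that occur in the weights of $\mathfrak k^-$ or of some $y_\alpha$. By Lemmas 3.4 and 3.6, the weights of $\mathfrak k^-$ are orthogonal to $N$. So $\mathfrak a^+$ contains every $e_\beta$ with $\beta\not\perp N$, and all $y_\alpha$ vanish on these vectors. These vectors generate $\mathfrak u^+_{\Pi\cap N^\perp}$. Hence $J\perp N$, and Lemma 2.1 describes all congruences between roots of $\mathfrak l_J$.

Let $Z$ be the set of isolated grey nodes of $J$. Call a component *singular* if it has type $\mathfrak{gl}(2|2)$ and $\zeta\in N$. The algebra $\mathfrak k^-$ is the sum of its intersections with $\mathfrak l_Z$ and with $\mathfrak l_A$, where $A$ runs over the other components.

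Call $A$ *plain* if $\mathfrak k^-\cap\mathfrak l_A=\mathfrak n^-_{X\cap A}$. This holds whenever the intersection is $\mathfrak h$-stable. So a non-plain $A$ is singular of type II or III.

- In type III, $\zeta$ has height zero. Hence $\mathfrak k^-\cap\mathfrak l_A\subset\mathfrak n_X^-$, and $\alpha_1,\alpha_3\in X$.
- In type II, $\mathfrak k^-$ contains some $f_2+cf_{123}$ but not $f_2$. So $\alpha_2\in X$. One of $\alpha_1,\alpha_3$ is black too, since otherwise $[e_1,[e_2,e_3]]\in\mathfrak a^+$. As $\alpha_1+\alpha_3\in\mathfrak t$, we get $A\subset\mathfrak t$.

If $\mathfrak k^-\cap\mathfrak l_A\subset\mathfrak n_X^-$, a root $\beta$ of $A$ with $c_{\alpha\beta}\ne0$ contains at most one white node, counted with multiplicity. This is because $y_\alpha$ kills $[\mathfrak a^+,\mathfrak a^+]$. If $A$ is plain, we may assume that $\beta\notin\mathbb ZX$. Then $\beta$ is a top root, since $[f_\gamma,x_\alpha]\in\mathfrak k$ for $\gamma\in X\cap A$. We conclude:

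$(*)$ Every node of $J$ either lies in $\mathfrak t$, or differs by an element of $\mathbb ZX$ from a root that is matched with a root of $\mathfrak l_J$.

*Step 2: isolated grey nodes.* By $(*)$, each node of $J$ is matched with a vector in $\mathbb CJ$. If $\alpha\in Z$ is matched with a root $\beta$ of $\mathfrak l_J$, then (3.1) gives $\beta\perp J$, so $\beta\in Z$. For $\alpha,\beta\in Z$ we have
$$[x_\alpha,x_\beta]=c_{\beta\alpha}\alpha+c_{\alpha\beta}\beta\in\mathfrak t .$$
Thus $Z$ is a block (Cl).

*Step 3: singular components with a grey node $\gamma\in X$.* Let $A$ be such a component. The space $\mathbb CA/\mathbb C\zeta$ is a hyperbolic plane. Let a root $a$ of $A$ be matched with a root $b$ of $\mathfrak l_J$.

If $(a,\gamma)=0$, then $a\in\mathbb C\gamma+\mathbb C\zeta\subset\mathfrak t$. Otherwise $(b,\gamma)=-(a,\gamma)\ne0$, so $b$ lies in $A$ and $a+b\equiv k\gamma$ for some $k$. Then $0=(a+b,a-b)=2k(\gamma,a)$ gives $k=0$, and again $a\in\mathfrak t$.

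By $(*)$, $A\subset\mathfrak t$. Hence the root $b$ is matched with $a$ only if it lies in $A$ and $a+b=\zeta$. If $\mathfrak n_A^-\subset\mathfrak k$, then $A$ is plain and black, and we leave it to Step 4. Otherwise there are three cases.

- *Type I.* Here $A$ is plain, and only $y_2=cf_{123}$ can be non-zero. Since $A$ has a white node, $c\ne0$ and $\alpha_{123}$ is a top root. This is (P1).
- *Type II.* The only matched pair is $\alpha_1\sim\alpha_3$, so $\alpha_2\in X$. If $\alpha_1,\alpha_3$ were both white, $A$ would be plain and neither would be a top root, so they would not lie in $J$. If both were black, $\mathfrak k$ would contain $\mathfrak n_A^-$. So we may take $X\cap A=\{\alpha_1,\alpha_2\}$. By Lemma 3.4, $\mathfrak k^-\cap\mathfrak l_A$ is generated by $f_1$ and some $G=f_2+cf_{123}$. Only $y_1=c'f_3$ can be non-zero modulo $\mathfrak k$, and $[x_1,G]=(c'-c(\alpha_1,\alpha_2))f_{23}$ must vanish. This is (P2).
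- *Type III.* There are no matched pairs, so $e_i\in\mathfrak k$ and $A\subset X$. The algebra $\mathfrak k^-\cap\mathfrak l_A$ contains $f_2$ and exactly one combination $f_1+cf_3$. These generate it, since commutators of any further element with the $e_i$ would give a second combination. This is (P3).

*Step 4: the remaining components.* They are plain, and $y_\gamma=0$ for black $\gamma$ by Lemma 2.1.

Suppose that $c_{\alpha\beta}\ne0$, where $\beta$ is the top root over $\alpha'$. Since $\alpha+\beta\perp X$, the irreducible modules $V_\alpha^+$ and $V^-_{\alpha'}$ differ by a character of $\mathfrak l_X$. So the top root over $\alpha$ is $\alpha+\beta-\alpha'$. It is matched with $\alpha'$ and has the same parity.

Consequently every remaining white node $\alpha$ is matched with a top root $\tilde\alpha$ of its parity. By Lemma 2.1, $\tilde\alpha$ is unique unless it lies in a singular component $A$ of type III. Consider such an $A$, with $\alpha_1,\alpha_3$ white.

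If $\alpha_2$ is black, matching preserves non-orthogonality to $\alpha_2$, and $A$ is a block (M1).

If $\alpha_2$ is white, the $\tilde\alpha_i$ are orthogonal to $X$ and hence simple. They lie in one component $A'$. A neighbour $\alpha'$ of $\tilde\alpha_i$ is white, and $\tilde\alpha'$ lies in $A$ by (3.1). So $A'$ consists of $\tilde\alpha_2$ and one or two grey nodes congruent to $\tilde\alpha_1$. No node of $A$ lies in $\mathfrak t$. For orthogonal nodes $\alpha\in A$, $\beta\in A'$ of the same parity,
$$[x_\alpha,x_\beta]=c_{\beta\alpha}\alpha-(-1)^{|\alpha|}c_{\alpha\beta}\beta\in\mathfrak t .$$
If $A'\ne A$, this gives a block (M2). If $A'=A$, it gives $y_1=cf_3$ and $y_3=-cf_1$, and we put $\tilde\alpha_1=\alpha_3$, $\tilde\alpha_3=\alpha_1$.

On the union of the components not yet assigned to a block, put $\theta\alpha=-\tilde\alpha$ for white $\alpha$ and $\theta\gamma=\gamma$ for black $\gamma$. This map is an involution by the formula for the top root over $\alpha$, and an isometry by (3.1). It defines a Satake block. ∎

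## 4. Coideal subalgebras

Fix a datum, without assuming (R1)–(R5) for now. We allow the parameters of Satake blocks to lie in $\mathbb C[[\hbar]]$. We construct a $\tilde U$-module coalgebra and find when it is a $U$-module.

### 4.1 The module coalgebra

Let $\mathcal C$ be the quotient of $U^{\le0}$ by the left ideal generated by $\mathfrak t$ and the generators $G$ of all $\mathfrak k_A^-$. In (P2) we replace $f_2+cf_{123}$ with $f_2+cf_1f_2f_3$; all other generators are linear in the $f_\alpha$. Let $v$ be the class of $1$, and put $\mathfrak d=\mathfrak t\oplus\mathfrak k^-$.

**Lemma 4.1.** *$\mathcal C$ is a $U^{\le0}$-module coalgebra, free over $\mathbb C[[\hbar]]$, and $\mathcal C/\hbar\mathcal C=U(\mathfrak b^-)/U(\mathfrak b^-)\mathfrak d$.*

*Proof.* The span of the generators $G$ is $\mathfrak t$-stable, and $U^-$ is a free right module over $U_J^-=\bigotimes_A U_A^-$. So for freeness it suffices that each $U_A^-/\sum U_A^-G$ be torsion-free.

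For $\mathfrak k_A^-=\mathfrak n_X^-$ this follows from the PBW theorem. Blocks (Cl) and (P3) reduce to that case by a linear change of the grey generators, which preserves the relations of $U_A^-$.

For (P2), put $G=f_2+cf_1f_2f_3$. Let $D$ be the quotient of $U^-_A$ by the left ideal generated by $f_1$ and $f_1G=f_1f_2$. The only relations between $f_1$ and $f_2$ are $f_1^2=f_2^2=0$, so $D$ is free. Modulo $\hbar$ it has a basis of ordered monomials in $f_3,f_{23},f_{123},f_2$. In particular, its weights contain $\alpha_1$ at most once.

Hence right multiplication by $G$ is a well-defined endomorphism $\phi$ of $D$. Modulo $\hbar$ it is multiplication by the odd element $f_2+cf_{123}$, whose square is zero, so its kernel equals its image. The subspace of $D$ of weight $-\alpha_1-2\alpha_2-\alpha_3$ is generated by $f_1f_2f_3f_2$. Therefore $(f_2+bcf_1f_2f_3)G=0$ in $D$ for some $b\equiv1\bmod\hbar$. Thus the kernel of $\phi$ modulo $\hbar$ lifts to the kernel of $\phi$, and the cokernel of $\phi$ is torsion-free.

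Finally, $\Delta(G)(v\otimes v)=Gv\otimes v+v\otimes Gv=0$ for every generator. For linear $G$ this follows from $K_\gamma v=v$, $\gamma\in\mathfrak t$. In (P2) one also uses $f_1v=f_1f_2v=f_1f_3v=0$. ∎

Put $F_\alpha=K_\alpha f_\alpha$ for $\alpha\in\Pi$, so that $\Delta(F_\alpha)=K_\alpha\otimes F_\alpha+F_\alpha\otimes1$. In a block with $\mathfrak k_A^-=\mathfrak n_X^-$, let $U_X$ be the algebra generated by the $F_\gamma$, $\gamma\in X$. Consider the property
$$\Delta(F)\in K_\mu\otimes F+U\otimes U_X \tag{4.1}$$
of an element $F$ of weight $-\mu$. It passes from $F$ to $F_\gamma F-(-1)^{|\gamma||F|}q^{(\gamma,\mu)}FF_\gamma$, since the terms with $F$ in the second factor cancel. So for each top root $\beta$ there is $F_\beta\equiv f_\beta\bmod\hbar$ satisfying (4.1). We also have $f_\gamma F_\beta v=0$ for $\gamma\in X$, because $\beta+\gamma$ is not a root.

Let $Y_\alpha$ be obtained from $y_\alpha$ by replacing $f_\beta$ with $F_\beta$ and $\alpha$ with $\hat\alpha$. If $\alpha\sim\beta$, then $K_\beta v=K_\alpha v$. Hence $Y_\alpha v$ has $\mathfrak t$-weight $\alpha$, and
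$$\Delta(Y_\alpha v)=K_\alpha v\otimes Y_\alpha v+Y_\alpha v\otimes v. \tag{4.2}$$

**Lemma 4.2.** *The formula $e_\alpha v=-Y_\alpha v$ makes $\mathcal C$ a $\tilde U$-module coalgebra.*

*Proof.* For $u\in U^{\le0}$ write $e_\alpha u=\varphi(u)e_\alpha+\partial(u)$, where $\varphi$ is an automorphism of $U^{\le0}$ and $\partial(u)\in U^{\le0}$. Put $e_\alpha(uv)=\partial(u)v-\varphi(u)Y_\alpha v$. This is well defined if it vanishes on the generators $u$ of the left ideal.

For $u\in\mathfrak t$ this is the weight condition on $Y_\alpha v$. For $u=G$ both terms vanish, with one exception: $\alpha=\alpha_1$ and $G=f_2+cf_1f_2f_3$ in (P2). There the two terms are $-c(\alpha_1,\alpha_2)f_2f_3v$ and $c(\alpha_1,\alpha_2)f_2f_3v$, and they cancel. Compatibility with $\Delta$ follows from (4.2). ∎

By (2.1) and induction on weights, $\mathcal C$ is a $U$-module as soon as $pv=0$ for all defining relations $p$.

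This is automatic unless $p$ is supported in one block. Indeed, for $\alpha\notin J$ the element $e_\alpha$ kills $U_J^-U(\mathfrak h)v$, and this space is stable under all $e_\beta$. If $\alpha$ and $\beta$ lie in different blocks, then $e_\alpha$ and $Y_\alpha$ supercommute with $Y_\beta$, which gives $[e_\alpha,e_\beta]v=0$.

So in the rest of Sections 4.1–4.3 we take a single block $A$ and replace $\mathfrak g$ with $\mathfrak l_A$.

Suppose that $(\alpha,\beta)=0$ and that $y_\alpha,y_\beta$ are combinations of simple root vectors. Let $c_{\alpha\beta}$ be the coefficient of $f_\beta$ in $y_\alpha$. Moving $e_\alpha$ and $e_\beta$ to the right gives
$$[e_\alpha,e_\beta]v=-\big(c_{\beta\alpha}-(-1)^{|\alpha||\beta|}c_{\alpha\beta}\big)\,q^{-(\alpha,\alpha)}K_\alpha[\alpha]_q\,v. \tag{4.3}$$
The terms quadratic in the $F$'s cancel by (3.1).

**Lemma 4.3.** *Let $\mathfrak k_A^-=\mathfrak n_X^-$, so that $\mathcal C$ is graded by the root lattice. Let $p$ have weight $\lambda$, and suppose that all relations of smaller weights act by zero. If $pv$ has a non-zero component of degree $-\beta$, then one of the following holds:*

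- *$\beta$ is a top root matched with $\lambda$;*
- *$\beta=0$ and $\lambda\in\mathfrak t^\perp$. If moreover $\lambda\notin\mathfrak t$, the component is a multiple of $\hat\lambda v$.*

*Proof.* By (2.1), each component $z$ has $\mathfrak t$-weight $\lambda$, is killed by the $f_\gamma$ with $\gamma\in X$, and satisfies $\Delta(z)=K_\lambda v\otimes z+z\otimes v$.

Divide $z$ by the largest possible power of $\hbar$. Its reduction $\bar z$ is primitive, so it lies in $\mathfrak b^-/\mathfrak d$. The skew-symmetric part of the next order in $\hbar$ gives $\delta(\bar z)=\lambda\wedge\bar z$. Now apply Lemma 3.6 with $\mathfrak a^+=\mathfrak u_X^+$. For the last claim, subtract a multiple of $\hat\lambda v$ and repeat the argument. ∎

### 4.2 Singular blocks

**Proposition 4.4.** *In a singular block, $pv=0$ for all defining relations $p$.*

*Proof.* For (Cl), and for the relations (D1) in (M2), this follows from (4.3). In (P3) each $e_i$ kills $v$. In (P2) each product $e_ie_j$ kills $v$. In the other cases we use Lemma 4.3 and induction on weights.

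In (M2) the remaining weights are $\lambda=2\alpha_0+\alpha$ and its analogs in the other component. Such a $\lambda$ is odd, so there is no component of degree zero. It is not matched with a node, because $(\lambda,\alpha_0)=\pm3$ would contradict (3.1).

In (M1), $(\lambda,\alpha_2)$ equals $\pm2$ or $\pm3$ for every defining weight $\lambda$. Lemma 4.3 would require $0$ or $\pm1$.

In (P1), $A\subset\mathfrak t$. So the component of degree zero is a multiple of $v$, and it vanishes by the formula for its coproduct. The only top root is $\alpha_{123}$, and $\lambda+\alpha_{123}\notin\mathbb C\zeta$ for every defining weight $\lambda$. ∎

### 4.3 Satake blocks

Put $\mathfrak t_0=(1+\theta)\mathbb CA\subset\mathfrak t$. The block is also a block for $\mathfrak t_0$. The corresponding module $\mathcal C_0$ maps onto $\mathcal C$, and we compute in $\mathcal C_0$.

Give $c_\alpha$ the weight $\alpha+\tilde\alpha$. For split $\alpha$, give $s_\alpha$ the weight $\alpha$. Let $\Gamma$ be the monoid generated by these weights; $\theta$ acts on it by $-1$. For $\mu\in\mathfrak t_0^\perp$, let $\xi_\mu$ be the functional on $\mathcal C_0$ induced by the character $f_\alpha\mapsto0$, $h\mapsto(\mu,h)$ of $U^{\le0}$.

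**Lemma 4.5.** *Let $p$ have weight $\lambda$, and suppose that all relations of smaller weights act by zero on $\mathcal C_0$. Then $pv=o_\lambda\hat\lambda v$, where $o_\lambda$ is a polynomial of weight $\lambda$ in the parameters. In particular, $pv=0$ if $\lambda\notin\Gamma$.*

*Proof.* The component of $pv$ of degree $-\beta$ is a polynomial of weight $\lambda+\beta$ in the parameters. If it is non-zero, then $\theta(\lambda+\beta)=-(\lambda+\beta)$.

Suppose that $\beta\ne0$. By Lemma 4.3, $\beta$ is a top root and $\theta$ fixes $\lambda-\beta$. Then $\lambda=-\theta\beta$ is simple, which is impossible.

So $\beta=0$, $\lambda\in\Gamma$ and $\lambda\notin\mathfrak t_0$. The claim follows from Lemma 4.3, with
$$o_\lambda=\frac{\hbar\,\xi_\mu(pv)}{q^{(\mu,\lambda)}-1}$$
for any $\mu\in\mathfrak t_0^\perp$ with $(\mu,\lambda)\ne0$. ∎

**Proposition 4.6.** *If complex parameters obey (R1)–(R5), they have lifts to $\mathbb C[[\hbar]]$ for which $pv=0$ in $\mathcal C$ for all $p$. If they do not, then $pv\ne0$ in $\mathcal C/\hbar\mathcal C$ for some $p$.*

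*Proof. Step 1: the defining weights in $\Gamma$.* A weight $\lambda\in\Gamma$ is even and orthogonal to $X$. White nodes $\alpha$ and $\tau\alpha$ have equal coefficients in it. If a non-split white node $\alpha$ occurs in $\lambda$, then every monomial of weight $\lambda$ contains $c_\alpha$ or $c_{\tau\alpha}$, so $\alpha+\tilde\alpha\le\lambda$. If in addition $\tau\alpha=\alpha$, its coefficient is even. Black nodes enter $\lambda$ only through such sums $\alpha+\tilde\alpha$. We go through the relations.

- (D1): Either both nodes are split, or $\beta=\tilde\alpha$ as in (R1).
- (D2): The node $\alpha$ is white. If $\beta$ is black, then $n=2$ and we are in (R2). If $\beta$ is white, both nodes are split.
- (D3): If $\alpha$ were black, we would have $\tilde\beta=2\alpha+\gamma$, which is not a root. So $\alpha$ is white and $\tau\alpha=\alpha$. If $\beta$ and $\gamma$ are white, then $\tilde\alpha=\alpha$, and $o_\lambda$ is divisible by $c_\alpha$, which is zero under (R1). Otherwise we are in one of the two cases of (R3).
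- (D4): The nodes $\alpha,\beta$ are white, since they are not orthogonal to $\lambda$. Hence $\tau\alpha=\beta$. Either $\tilde\alpha=\beta+\gamma$ or $\gamma$ is split, as in (R4).
- (D5): The first weight is odd. The second is even only if $\alpha_{r-3}$ is grey. That node is then white, since it is not orthogonal to $\lambda$, and so $\tau\alpha_{r-3}=\alpha_r$. But $\tilde\alpha_r\le\lambda-\alpha_r$ would then be a root of a subdiagram of type A, and could not have the length of $\alpha_r$. So neither weight lies in $\Gamma$.

*Step 2: rules (R1)–(R4).* For (R1), formula (4.3) shows that $pv=0$ in $\mathcal C_0$ exactly when the rule holds.

For (R2)–(R4), no smaller defining weight lies in $\Gamma$, and we compute modulo $\hbar$. The black nodes involved are even, because $\lambda$ is even and orthogonal to them. For an even node $\gamma$, put $f_{\gamma\alpha}=[f_\gamma,f_\alpha]$ and $\eta=-(\gamma,\alpha)$. Then
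$$[e_\gamma,f_{\gamma\alpha}]=\eta f_\alpha,\qquad [[e_\gamma,e_\alpha],f_{\gamma\alpha}]=-\eta(\alpha+\gamma).$$
Set to zero the parameters that cannot occur in $o_\lambda$. Modulo $\mathfrak t_0$ and smaller relations, we obtain the following.

| Case | Commutator | Value |
|---|---|---|
| (R2), $f_{\tilde\alpha}=f_{\gamma\alpha}$ | $[x_\alpha,[e_\gamma,x_\alpha]]$ | $p+\eta c_\alpha\lambda$ |
| (R3), $f_{\tilde\alpha}=[f_\gamma,f_{\beta\alpha}]$ | $[[e_\beta,x_\alpha],[e_\gamma,x_\alpha]]$ | $p+c_\alpha\lambda$ |
| (R3), $f_{\tilde\alpha}=f_{\beta\alpha}$ | $[[e_\beta,x_\alpha],[x_\alpha,x_\gamma]]$ | $p+c_\alpha(x_\gamma-s_\gamma\lambda)$ |
| (R4), $\gamma$ black | $[x_\alpha,[x_\beta,x_\gamma]]-[x_\beta,[x_\alpha,x_\gamma]]$ | $p+\eta(c_\alpha-c_\beta)\lambda$ |
| (R4), $\gamma$ split | the same | $p-\eta(c_\alpha-c_\beta)(x_\gamma-s_\gamma\lambda)$ |

Here $p$ is the same commutator with each $x$ replaced by the corresponding $e$. The commutators kill $v$ modulo $\hbar$. Hence, up to invertible factors, the polynomials $o_\lambda$ in these five cases are
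$$c_\alpha,\qquad c_\alpha,\qquad c_\alpha s_\gamma,\qquad c_\alpha-bc_\beta,\qquad s_\gamma(c_\alpha-b'c_\beta),$$
where $b\equiv b'\equiv1\bmod\hbar$.

*Step 3: two split nodes.* Let $\lambda=n\alpha+\beta$ with $n\in\{1,2,3\}$, and put $\kappa=q^{(\alpha,\alpha)/2}$. Choose $\mu\in\mathbb C\alpha+\mathbb C\beta$ with $(\mu,\alpha)=0$ and $(\mu,\beta)\ne0$.

Then $\xi_\mu\circ e_\alpha=0$. So $\xi_\mu(pv)$ is an invertible multiple of $\psi(e_\alpha^nv)$, where $\psi=\xi_\mu\circ e_\beta$. We have $\psi\circ f_\alpha=0$ and $\psi\circ K_\alpha=\kappa^{n-1}\psi$, and $\psi(v)$ is an invertible multiple of $s_\beta$.

Apply $\psi\circ e_\alpha^k$ to the identity $(e_\alpha+c_\alpha K_\alpha f_\alpha+s_\alpha\hat\alpha)v=0$. This gives $\psi(e_\alpha^kv)=a_k\psi(v)$, where $a_0=1$ and
$$a_{k+1}=\frac{s_\alpha}{\hbar}(1-\kappa^{n-1-2k})\,a_k-c_\alpha\kappa^{n-1-2k}\sum_{j=0}^{k-1}\frac{\kappa^{n-1-2j}-\kappa^{2j+1-n}}{q-q^{-1}}\;a_{k-1}.$$
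For $n=1$ and $n=3$ we find $a_n=0$. For $n=2$,
$$a_2=\frac{s_\alpha^2}{\hbar^2}(2-\kappa-\kappa^{-1})-c_\alpha\frac{1-\kappa^{-2}}{q-q^{-1}}\equiv-\frac{(\alpha,\alpha)}4\big((\alpha,\alpha)s_\alpha^2+2c_\alpha\big)\bmod\hbar .$$
So the equation $o_\lambda=0$, that is $s_\beta a_2=0$, deforms (R5). Note that $a_2$ does not depend on $\beta$.

*Step 4: weights lying in $\mathfrak t$.* If $\lambda\in\Gamma\cap\mathfrak t$, then $\lambda\in N$, so $\lambda$ is in the radical of $\mathbb CA$.

This is impossible in (R2), (R4) and (R5), where $(\lambda,\alpha)\ne0$. In (R1), since $A$ has no isolated grey nodes, it would mean $\lambda=\alpha_1+\alpha_3$ in a component of type II. Then $\theta\alpha_1=-\alpha_3$ and $\theta\alpha_2=-\alpha_2$, which is not an isometry.

In (R3) it means $\lambda=\zeta$ in a component of type I. No defining weight of the block exceeds such a $\lambda$, so it never enters the hypothesis of Lemma 4.5.

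Thus the rules say exactly that $o_\lambda\equiv0\bmod\hbar$ for all defining weights $\lambda\notin\mathfrak t$.

*Step 5: lifting.* Suppose that the rules hold. Keep all $s_\alpha$ unchanged. Where (R4) imposes an equation, solve its deformation for $c_\beta$. Where (R5) imposes an equation with $s_\beta\ne0$, solve $a_2=0$ for $c_\alpha$. Keep the other parameters. Each modified parameter is constrained by only one of these equations, and it occurs in none of (R1)–(R3).

Now $o_\lambda=0$ for all $\lambda\notin\mathfrak t$. By induction on weights, Lemma 4.5 applies to every $p$. It gives $pv=0$ in $\mathcal C$, because $\hat\lambda v=0$ there when $\lambda\in\mathfrak t$.

If some rule fails, choose a minimal weight $\lambda$ at which this happens; then $\lambda\notin\mathfrak t$. Lift the parameters as above, using only the equations of smaller weights. By Lemma 4.5, $pv$ reduces to a non-zero multiple of $\lambda v\neq0$ in $\mathcal C/\hbar\mathcal C$. ∎

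### 4.4 Proof of the main theorem

Part 3 of Theorem 3.3 is Proposition 3.5.

For part 1, lift the parameters as in Proposition 4.6. By Propositions 4.4 and 4.6, $\mathcal C$ is a $U$-module coalgebra. The subalgebra $\mathfrak k$ of the datum is spherical, because the highest components of commutators of the $x_\alpha$ span $\mathfrak n^+$. It kills $v$ modulo $\hbar$, and the annihilator of that vector in $\mathfrak b^-$ is $\mathfrak d$. Hence $\mathfrak k\cap\mathfrak b^-=\mathfrak d$, and
$$U(\mathfrak g)/U(\mathfrak g)\mathfrak k=U(\mathfrak b^-)/U(\mathfrak b^-)\mathfrak d=\mathcal C/\hbar\mathcal C .$$
Lemma 2.2 gives the quantization.

For part 2, take the datum of Proposition 3.7. Then $\mathcal C/\hbar\mathcal C$ is the $\mathfrak g$-module $U(\mathfrak g)/U(\mathfrak g)\mathfrak k$, so every defining relation kills $v$ in it. By Proposition 4.6, the rules (R1)–(R5) hold. ∎

In the absence of singular blocks, the quantization has generators of the form used in [AMS1].

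**Corollary 4.7.** *Let the datum consist of one Satake block $A$, with parameters lifted as in Proposition 4.6. Then $B$ is generated by $\mathfrak t$, by $e_\gamma,f_\gamma$ with $\gamma\in X$, by $e_\alpha$ with $\alpha\notin A$, and by*
$$X_\alpha=q^{(\alpha,\alpha-\tilde\alpha)}K_{\tilde\alpha-\alpha}e_\alpha+c_\alpha F_{\tilde\alpha}+s_\alpha\frac{K_\alpha-1}{\hbar},\qquad\alpha\in A\setminus X .$$

*Proof.* We have $X_\alpha v=0$, and (4.1) gives $\Delta(X_\alpha)(1\otimes v)=X_\alpha\otimes v$. The other listed elements clearly lie in $B$. Their reductions generate $U(\mathfrak k)=B/\hbar B$. ∎

**Example 4.8.** Take $\mathfrak g=\mathfrak{gl}(3)$, $A=\Pi$, $\theta=-1$ and $\mathfrak t=0$. The rules read
$$s_2(s_1^2+c_1)=0=s_1(s_2^2+c_2).$$
For $s_1=s_2=0$ and $c_1c_2\ne0$ we get $\mathfrak{so}(3)$. For $s_1s_2\ne0$, the matrices $x_1,x_2$ are nilpotent of rank one, and $\mathrm{tr}(x_1x_2)=-s_1s_2\ne0$. They generate a conjugate of a root subalgebra $\mathfrak{sl}(2)$. So the same diagram also quantizes the non-symmetric spherical pair $(\mathfrak{gl}(3),\mathfrak{sl}(2))$.
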